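# A locally supersymmetric coupling of M-branes to D=11 supergravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The action for D=11 supergravity with back-reacting five-branes and membranes is extended to include the gravitino. Its supersymmetry variation is computed exactly. It vanishes when the parameter obeys the κ-symmetry projection on each brane, with no restriction elsewhere. For smooth brane distributions, which may include open membranes and intersecting five-branes, the result holds off shell and to all orders in the fermions and tensions, and the action does not depend on the Dirac branes. A thin five-brane is described by a finite first-order action. We also restore all 32 supersymmetries with a Goldstone fermion and show that the five-brane supersymmetry algebra closes.

---

This paper gives a supersymmetric completion of the action for D=11 supergravity with M-branes that was constructed by Bandos, Berkovits and Sorokin [1] and presented in [2], building on de Alwis [3] and Dirac [4]. That action is bosonic. The obstacle to including fermions is that κ-symmetry of the superspace brane actions [5,6] forces the background to solve the source-free equations. One way forward proposed in [2] was to look for brane actions that couple only to component fields.

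Bandos, de Azcárraga and Izquierdo [7] realised this for electric branes without worldvolume gauge fields. They showed that adding a bosonic brane to supergravity preserves half of the local supersymmetry on the worldvolume. Bandos and de Azcárraga [8] developed the membrane case, interpreted it as a unitary gauge for the brane fermions, and named the five-brane as a possible application. For the five-brane, later work made the bosonic coupling well defined and anomaly free [9,10]. In the supersymmetric formulations known to us [6,11], however, it remains a probe.

We solve the five-brane problem at the classical two-derivative level. The action is (11), its exact variation is (23), and its thin-brane form is (27). The proofs take two results from the literature: the supersymmetry and gauge algebra of source-free supergravity [12,13], and the bosonic gauge symmetries of the five-brane Lagrangian [14].

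We use the mostly plus signature, $2\kappa_{11}^2=1$, orthonormal frames $e^M$, and
$$\mathrm{vol}=e^0\wedge\dots\wedge e^{10},\qquad \Gamma_0\Gamma_1\cdots\Gamma_{10}=1,\qquad \Gamma^{(p)}=\tfrac1{p!}e^{M_1}\wedge\dots\wedge e^{M_p}\Gamma_{M_1\dots M_p}.$$
Anticommuting Majorana spinors obey $\bar\lambda\Gamma_{M_1\dots M_p}\eta=(-1)^{p(p+1)/2}\bar\eta\Gamma_{M_1\dots M_p}\lambda$. The sign $\simeq$ denotes equality up to an exact form, and variations have compact support.

The Cremmer–Julia–Scherk (CJS) Lagrangian [12,13] is $L_0-\frac16A\wedge F\wedge F$, with $F=dA$ and
$$L_0=\big[R-\bar\psi_M\Gamma^{MNP}\nabla_N\psi_P-\bar\psi_MX^{MN}(F)\psi_N\big]\mathrm{vol}-\tfrac12F\wedge *F+L_4(e,\psi).\tag{1}$$
Here $\nabla$ is the Levi-Civita derivative, $L_4$ collects the four-fermion terms, which do not contain $F$, and
$$\begin{aligned}t_M(F)&=\tfrac1{288}\big(\Gamma_M{}^{KLPQ}-8\delta_M^K\Gamma^{LPQ}\big)F_{KLPQ},\\ X^{MN}(F)&=\Gamma^{MPN}t_P=\tfrac1{96}\big(\Gamma^{MNKLPQ}F_{KLPQ}+12\,\Gamma_{KL}F^{KLMN}\big).\end{aligned}\tag{2}$$
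The CJS action is invariant under
$$\delta e^M=\tfrac12\bar\epsilon\Gamma^M\psi,\qquad \delta A=\tfrac12\bar\psi\wedge\Gamma^{(2)}\epsilon,\qquad \delta\psi=e^M\big(\nabla_M+t_M(F)\big)\epsilon+(\psi\psi\epsilon),\tag{3}$$
where the last term is independent of $F$. We keep $L_4$ and this term exactly as in [12].

Membranes are easily added. Describe them by an eight-form current $I$, a non-negative density times a nowhere vanishing decomposable form whose kernel is tangent to a foliation by timelike three-dimensional worldvolumes. The product of a three-form with $I$ depends only on its restriction to these worldvolumes. Let $\mathrm{vol}_3=e^{012}$ be their volume form, oriented so that $\mathrm{vol}_3\wedge I\ge0$. Then (3) gives, as in [7],
$$\delta\big[(A-\mathrm{vol}_3)\wedge I\big]=\tfrac12\,\bar\psi_m\Gamma^m(1+\Gamma_{012})\epsilon\;\mathrm{vol}_3\wedge I,\qquad m=0,1,2.\tag{4}$$

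The five-brane is harder. It makes $dF\neq0$, so the bulk action is no longer invariant by itself. Its Dirac brane enters both the Chern–Simons term and $\delta\psi$, which produces products of delta functions. It also carries a nonlinear chiral field. We proceed in three steps:

i) find the exact variation of $L_0$ when $F$ is not closed;

ii) write the bosonic coupling with smooth dynamical currents, so that every product is defined;

iii) show that the variations of the bulk and the five-brane combine into a projector.

We begin with step i). *If $F$ is an arbitrary four-form and $\delta F=d\,\delta A$, then to all orders in $\psi$*
$$\delta L_0\simeq\tfrac12\,\delta A\wedge F\wedge F+\tfrac12\,\bar\psi\wedge\Gamma^{(5)}\epsilon\wedge dF.\tag{5}$$
A term proportional to $dF$ is familiar from Hořava–Witten theory [15] and from the integrability condition for Killing spinors [16]. We need its coefficient and the absence of corrections.

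Assign weight 1 to a derivative and to $F$, weight $\frac12$ to $\psi$, $-\frac12$ to $\epsilon$, and 0 to $e$ and $A$. Then $L_0$ has weight 2, and $\delta$ preserves weight. Integrate by parts until $\delta L_0-\frac12\delta A\wedge F\wedge F$ takes the form $\bar\epsilon\,\mathcal N\,\mathrm{vol}$. The expression $\mathcal N$ is odd in $\psi$ and has weight $\frac52$. Derivatives of $F$ can therefore occur only in terms $\psi\,\partial F$ whose coefficients are algebraic in $e$.

By the CJS result, $\mathcal N=0$ for closed $F$. The value and first derivatives of a closed form at a point are arbitrary apart from the condition $dF=0$. Hence $\mathcal N$ consists of a single term $\psi\,dF$, and its coefficient can be computed for constant $e$, at linear order in $\psi$ and $F$. At this order the gravitino terms of (1) contribute
$$2\bar\psi_M(\partial_NX^{MN})\epsilon=\tfrac1{48}\bar\psi_M\Gamma^{MNKLPQ}\epsilon\,\partial_NF_{KLPQ}+\tfrac14\bar\psi_M\Gamma_{KL}\epsilon\,\partial_NF^{KLMN}.$$
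The variation of $-\frac12F\wedge*F$ cancels the second term. The first term, multiplied by vol, is the last term of (5). This proves (5).

For later use we record the part of (5) that is quadratic in $F$. It is an algebraic identity, valid for every four-form $D$:
$$-\tfrac12D\wedge(\delta *)D-2\bar\psi_MX^{MN}(D)\,t_N(D)\epsilon\;\mathrm{vol}=\tfrac12\,\delta A\wedge D\wedge D.\tag{6}$$

We turn to step ii). Smooth sources are used in [9] and in the study of smeared branes [17]. To make them dynamical we borrow the comoving labels of relativistic continuum mechanics [18]. The brane positions are encoded in a field $\phi$ that maps spacetime to a label manifold $\mathcal Y$, with $\dim\mathcal Y\le10$. We fix forms $J_k$, $\tau$, $\gamma_k$ and $I$ on $\mathcal Y$, of degrees 5, 4, 3 and 8, and use the same letters for their pullbacks. The map $\phi$ is required to be a submersion on the supports of the currents $J_k$ and $I$.

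The $k$-th family of five-branes has the current
$$J_k=\rho_k(y_k)\,dy_k^1\wedge\dots\wedge dy_k^5,\qquad \rho_k\ge0,\qquad d\tau=\sum_kJ_k,\tag{7}$$
where the $y_k^i$ are five independent functions on $\mathcal Y$. Its worldvolumes are the level sets of $y_k\circ\phi$. They are assumed timelike and are oriented so that $\mathrm{vol}_6\wedge J_k\ge0$. The total tension is $\int\rho_k\,d^5y$. The forms $\tau$ and $\gamma_k$ describe Dirac six-branes and Dirac membranes. The data must satisfy one conservation law,
$$d\Big(I+\sum_k\gamma_k\wedge J_k-\tfrac12\tau\wedge\tau\Big)=0.\tag{8}$$

Each family carries a two-form $B_k$ and an auxiliary scalar $a_k$, of which only the restrictions to the worldvolumes matter. From now on the field strengths are
$$F=dA+\tau,\qquad H_k=dB_k+A+\gamma_k.\tag{9}$$
Thus $dH_k=F+j_k$, where $j_k=d\gamma_k-\tau$ is the current of strings on the five-branes. Equation (8) reads $dI=-\sum_kj_k\wedge J_k$, so membranes end on these strings.

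Here are three examples. In each, $\tau_k=f_k\,dy_k^1\wedge\dots\wedge dy_k^4$ with $f_k=\int_{-\infty}^{y_k^5}\rho_k$.

- For five-branes alone, take $\mathcal Y=\mathbb R^5$, $\tau=\tau_1$ and $\gamma=I=0$. Then $\tau\wedge\tau=0$ identically.
- For open membranes, take $\mathcal Y=\mathbb R^5\times\mathbb R^4$, $\tau=\tau_1$ and $I=-\tau\wedge d\gamma$, where $d\gamma$ is a non-negative density on $\mathbb R^4$.
- For two intersecting families, take $\mathcal Y=\mathbb R^5\times\mathbb R^5$, $\tau=\tau_1+\tau_2$, $\gamma_k=0$ and $I=\tau_1\wedge\tau_2$. This $I$ describes the membranes required by the Hanany–Witten effect [19].

We now drop the index $k$ where possible. On a worldvolume, choose $e^0$ proportional to $da$, which is assumed timelike. Write $H=h+e^0\wedge E$ with $h$ and $E$ spatial, and put $b=*_5h$. The Lagrangian of Pasti, Sorokin and Tonin (PST) [14], without its Wess–Zumino term, is
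$$\mathcal L_6=\tfrac12e^0\wedge E\wedge h-\mathcal E\,\mathrm{vol}_6,\qquad \mathcal E=\sqrt{\det(\delta_{ij}+b_{ij})}.\tag{10}$$
The action of the coupled system is
$$S=\int\Big[L_0(e,\psi,F)+L_{\rm top}+\sum_k\mathcal L_{6,k}\wedge J_k-\mathrm{vol}_3\wedge I\Big],\tag{11}$$
$$\begin{aligned}L_{\rm top}={}&-\tfrac16A\wedge dA\wedge dA-\tfrac12A\wedge dA\wedge\tau-\tfrac12A\wedge\tau\wedge\tau+A\wedge I\\&+\tfrac12\sum_k\big[A\wedge\gamma_k-dB_k\wedge(A+\gamma_k)\big]\wedge J_k.\end{aligned}\tag{12}$$
For $\psi=0$ and $\gamma_k=0$ its terms have the same form as those of [1,10]. No bulk six-form or bulk PST field is needed.

Vary $A$ and $B_k$ arbitrarily, and shift the Dirac branes by $\delta\tau=d\ell$, $\delta\gamma_k=\ell$. Integration by parts gives
$$\begin{aligned}\delta L_{\rm top}\simeq{}&\delta A\wedge\Big(-\tfrac12F\wedge F+\tfrac12\sum_kH_k\wedge J_k+I\Big)+\tfrac12\sum_k\delta B_k\wedge dH_k\wedge J_k\\&+\ell\wedge\Big(-\tfrac12F\wedge F+\tfrac12\tau\wedge\tau+\tfrac12\sum_k(H_k-\gamma_k)\wedge J_k\Big).\end{aligned}\tag{13}$$
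For $\delta A=d\Lambda$, $\delta B_k=-\Lambda$, $\ell=0$, this reduces to $-\Lambda$ times the left side of (8). So $S$ is gauge invariant.

For $\delta A=-\ell$, the field strengths (9) do not change, and (13) becomes $\ell\wedge(\frac12\tau\wedge\tau-\frac12\sum\gamma_k\wedge J_k-I)$. If $\ell$ is built from the differentials $d\phi$, this is an eleven-form in at most ten differentials, and it vanishes. Likewise $\delta\gamma_k=d\mu$, $\delta B_k=-\mu$, with $\mu$ pulled back from $\mathcal Y$, leaves only $-\frac12\mu\wedge d\gamma_k\wedge J_k=0$. The action is therefore independent of the Dirac branes, which need not avoid the physical ones.

Varying (10) at fixed metric, we find
$$\delta_H\mathcal L_6+\tfrac12\delta H\wedge H=\delta H\wedge\tilde H,\qquad \tilde H=h+e^0\wedge\frac{\partial\mathcal E}{\partial b}.\tag{14}$$
For $\psi=0$ the gauge field equations are thus
$$d*F+\tfrac12F\wedge F=\sum_k\tilde H_k\wedge J_k+I,\qquad d(H_k-\tilde H_k)\wedge J_k=0.\tag{15}$$
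On each worldvolume, $B$ and $a$ enter $S$ exactly as they enter the PST action in the background three-form $A+\gamma$. The symmetries of [14] therefore persist:
$$\delta a=f,\qquad \delta B=f\Delta+da\wedge\varphi^{(1)},\qquad\text{where } H-\tilde H=da\wedge\Delta\ \text{ with }\Delta\text{ spatial}.\tag{16}$$
As usual, they reduce the second equation in (15) locally to the self-duality condition $H=\tilde H$.

We come to step iii). Let supersymmetry act by (3), with $F$ given by (9), and let $\phi$, $B_k$ and $a_k$ be inert. The terms $\delta A\wedge F\wedge F$ cancel between (5) and (13), and the membranes contribute (4). By (14), what remains for each five-brane family is $J$ multiplied by the six-form
$$\tfrac12\bar\psi\wedge\Gamma^{(5)}\epsilon+\delta A\wedge\tilde H+\delta_g\mathcal L_6,\tag{17}$$
where $\delta_g$ varies the metric at fixed $H$. The algebra that follows is the one underlying κ-symmetry [6]. We carry it out in full, since the signs must match those in (5).

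At a given point, rotate the spatial frame so that $b=b_1e^{12}+b_2e^{34}$. For $r=1,2$ put $b_r=\tan\alpha_r$, $c_r=\cos\alpha_r$ and $s_r=\sin\alpha_r$. Then
$$\mathcal E=\frac1{c_1c_2},\qquad \tilde H=b_1e^{345}+b_2e^{125}+\frac{s_1}{c_2}e^{012}+\frac{s_2}{c_1}e^{034}.\tag{18}$$
Define the vector $p$ by $p^i\,\mathrm{vol}_5=\frac12\,i_{e_i}h\wedge h$. Its only non-zero component is $p^5=b_1b_2$.

Under (3) the $m$-th leg of the frame is stretched by $\lambda_m=-\frac12\bar\psi_m\Gamma^m\epsilon$ (no sum). At fixed $h$ this gives $\delta b_1=-b_1(\lambda_3+\lambda_4+\lambda_5)$ and $\delta b_2=-b_2(\lambda_1+\lambda_2+\lambda_5)$. Off-diagonal spatial variations drop out by rotational symmetry in the 12 and 34 planes.

The first term of (10) equals $\frac12da\wedge i_uH\wedge H$, where $u$ is the normal to the slices of constant $a$ with $i_uda=1$. It depends on the metric only through $u$, and its variation is $-p^i\delta g_{0i}\mathrm{vol}_6$. With $\Pi=\Gamma_{012345}$, the three terms of (17), divided by $\mathrm{vol}_6$, are
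$$\begin{aligned}&\tfrac12\bar\psi_m\Gamma^m\Pi\epsilon,\\[2pt]&b_1\delta A_{012}+b_2\delta A_{034}-\frac{s_1}{c_2}\delta A_{345}-\frac{s_2}{c_1}\delta A_{125},\\[2pt]&-\mathcal E\big[\lambda_0+c_2^2(\lambda_1+\lambda_2)+c_1^2(\lambda_3+\lambda_4)+(1-s_1^2-s_2^2)\lambda_5\big]-b_1b_2\,\delta g_{05}.\end{aligned}\tag{19}$$
Here $\delta A_{mnp}=\frac12(\bar\psi_m\Gamma_{np}+\text{cyclic})\epsilon$ and $\delta g_{05}=-\frac12(\bar\psi_0\Gamma_5+\bar\psi_5\Gamma_0)\epsilon$.

Introduce $R_1=\Gamma_{345}$ and $R_2=\Gamma_{125}$. These matrices commute with each other, square to $-1$, and anticommute with $\Pi$, while $\Pi^2=1$. Moreover $\Gamma_{012}=R_1\Pi$, $\Gamma_{034}=R_2\Pi$ and $\Gamma_{05}=R_1R_2\Pi$. The sum of the terms (19) is then $\frac12\sum_m\bar\psi_m\Gamma^mZ_m\epsilon$, with
$$\begin{aligned}Z_0&=\mathcal E+(1+b_1R_1)(1+b_2R_2)\Pi,\\ Z_1=Z_2&=c_1^{-1}(c_2-s_2R_2)+(1+b_1R_1)\Pi,\\ Z_3=Z_4&=c_2^{-1}(c_1-s_1R_1)+(1+b_2R_2)\Pi,\\ Z_5&=\mathcal E\,(1-s_1^2-s_2^2-s_1c_1R_1-s_2c_2R_2)+(1-b_1b_2R_1R_2)\Pi.\end{aligned}\tag{20}$$

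Put $\Theta=\alpha_1R_1+\alpha_2R_2$, and define
$$\bar\Gamma=-e^{\Theta}\Pi=-\mathcal E^{-1}\big(\Pi+\tfrac12b^{ij}\Gamma_{0ij}+p^i\Gamma_{0i}\big).\tag{21}$$
This is the κ-symmetry matrix of [6], in a rotated form like that of [20]. It is conjugate to $-\Pi$, so its eigenvalues $\pm1$ each have multiplicity 16.

Since $1+b_rR_r=c_r^{-1}e^{\alpha_rR_r}$, all six matrices (20) factorise as $Z_m=V_m(1-\bar\Gamma)$, with
$$V_0=\mathcal E,\quad V_{1,2}=c_1^{-1}e^{-\alpha_2R_2},\quad V_{3,4}=c_2^{-1}e^{-\alpha_1R_1},\quad V_5=(1-b_1b_2R_1R_2)e^{-\Theta}.\tag{22}$$
For $Z_5$ one checks that expanding $V_5$ gives the first term in the last line of (20). The consequence $Z_m(1+\bar\Gamma)=0$ is a covariant identity between smooth functions of $e$, $H$ and $da$. It therefore also holds when these fields have nilpotent parts.

We have proved the main result. *For arbitrary $\epsilon(x)$, off shell, and to all orders in $\psi$ and in the tensions,*
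$$\delta_\epsilon S=\tfrac12\sum_k\int\bar\chi_k\epsilon\;\mathrm{vol}_6\wedge J_k+\tfrac12\int\bar\psi_m\Gamma^m(1+\Gamma_{012})\epsilon\;\mathrm{vol}_3\wedge I,\tag{23}$$
*where $\bar\chi=\sum_m\bar\psi_m\Gamma^mV_m(1-\bar\Gamma)$. The action (11) is thus locally supersymmetric for every $\epsilon$ that satisfies*
$$\epsilon=\bar\Gamma_k\epsilon\ \text{ where }J_k\ne0,\qquad \epsilon=-\Gamma_{012}\epsilon\ \text{ where }I\neq0.\tag{24}$$

All 32 supersymmetries survive away from the branes, including on the Dirac branes. Where a single five-brane family is present, exactly 16 of the transformations (3) survive, because $V_0$ is invertible. Since $\delta_\epsilon S=0$ on solutions for every $\epsilon$, the field equations there imply $\chi=0$. This is the fermionic equation of the five-brane, the counterpart of the membrane equation in [7,8].

Let us now pass to a thin five-brane. Take $\mathcal Y=\mathbb R^5$ and $\gamma=I=0$. As $\rho\to T\delta^5(y)$, the term $\tau\wedge*\tau$ in $S$ diverges and $\delta\psi$ becomes singular. Both problems are removed by an independent four-form $G$, as in first-order supergravity [21]. Put
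$$S'=S+\tfrac12\int D\wedge*D,\qquad D=F-G.\tag{25}$$
Eliminating $G$ returns $S$. The new action is at most linear in $\tau$.

Define the gravitino equation $\Upsilon^M(F)$ by $\delta_\psi L_0\simeq\delta\bar\psi_M\Upsilon^M\mathrm{vol}$. Define a seven-form $W$ by requiring $D'\wedge W=\overline{t_M(D')\epsilon}\;\Upsilon^M(G)\,\mathrm{vol}$ for every four-form $D'$. Let $\delta'$ act as in (3), but with $t(G)$ in place of $t(F)$, and let
$$*(\delta'G)=*\,d\,\delta A-W-\tfrac12\,\delta A\wedge(F-G).\tag{26}$$
Because $\Upsilon^M(F)=\Upsilon^M(G)-2X^{MN}(D)\psi_N$, the difference $\delta'S'-\delta S$ is the integral of
$$D\wedge\big[*d\,\delta A-*(\delta'G)-W\big]+\tfrac12D\wedge(\delta*)D+2\bar\psi_MX^{MN}(D)t_N(D)\epsilon\;\mathrm{vol}.$$
By (6) the last two terms add up to $-\frac12D\wedge\delta A\wedge D$, and by (26) the total vanishes. So $S'$ also obeys (23).

The form $\tau$ now enters the transformations only through $-\frac12\delta A\wedge\tau$ in (26). The only term of $\delta'S'$ that is quadratic in $\tau$ is $\frac12\delta A\wedge\tau\wedge\tau$, which is identically zero. Both $S'$ and its variation therefore involve the sources only through integrals of smooth forms against $\tau$ and $J$.

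We may thus let $\tau$ concentrate on a half-line in $\mathbb R^5$ to which $\phi$ is transverse. Its preimage is the Dirac brane $M_7$, with $\partial M_7=M_6$, and $\int\omega_7\wedge\tau\to-T\int_{M_7}\omega_7$. Define the seven-form $C$ by $F\wedge C=-\bar\psi_MX^{MN}(F)\psi_N\mathrm{vol}$, and let $S'_0$ be the source-free first-order action. The limit is
$$S'=S_0'+T\int_{M_7}\Big(*G-C+\tfrac12A\wedge dA\Big)+T\int_{M_6}\Big(\mathcal L_6-\tfrac12dB\wedge A\Big).\tag{27}$$
The brane terms are finite on smooth fields and contain no $\delta(0)$. On source-free solutions the seven-form in (27) is closed and equals $dA^{(6)}$ locally, which gives back the usual Wess–Zumino coupling.

Let $S_1'$ denote the two brane integrals in (27), and let $\delta_0'$ be the transformation $\delta'$ at $\tau=0$. Then $\delta_0'S_0'=0$, and the limit of (23) is
$$\delta_0'S_1'-\frac T2\int_{M_7}(dA-G)\wedge\delta A=\frac T2\int_{M_6}\bar\chi\epsilon\;\mathrm{vol}_6.\tag{28}$$
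The second term on the left is the variation of $S_0'$ under the source term in (26). *Hence the thin five-brane action (27) is supersymmetric whenever $\epsilon=\bar\Gamma\epsilon$ on $M_6$.*

Equation (28) is local in $\epsilon$, and every embedded pair $(M_7,M_6)$ is locally such a preimage. So (28) holds for all embedded pairs. A global map $\phi$ is needed only to conclude that the order $T^2$ term vanishes.

The broken supersymmetries can be restored by a Goldstone fermion, in the spirit of [8]. Return to smooth sources. Let $\theta(x)$ be an anticommuting Majorana spinor, and let $\delta_\theta$ be the transformation (3) of $\Phi=(e,\psi,A)$ with parameter $\theta$. Put $\Phi_\theta=\exp(\delta_\theta)\Phi$.

This series terminates. A monomial contains at most 32 undifferentiated $\theta$'s, each of weight $-\frac12$, and each differentiated $\theta$ has weight at least $\frac12$. All other factors have non-negative weight, while the total weight is at most $\frac12$. So $\Phi\mapsto\Phi_\theta$ is a local substitution, with local inverse $\exp(-\delta_\theta)$. Define
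$$S_\theta[\Phi]=S[\Phi_\theta]=S[\Phi]+\int_0^1dv\;(\delta_\theta S)[\Phi_{v\theta}].\tag{29}$$
By (23), $\theta$ appears in $S_\theta$ only on the branes.

In the variables $(\Phi_\theta,\theta)$ two exact symmetries are evident. The first is $\delta\theta=-\epsilon$, $\delta\Phi_\theta=0$, with $\epsilon$ unrestricted. It acts as $\delta\Phi=\delta_\epsilon\Phi+O(\theta)$ and is the full local supersymmetry.

The second is $\delta\theta=\kappa$, $\delta\Phi_\theta=\delta_\kappa\Phi_\theta$, where $\kappa$ obeys (24) evaluated on $\Phi_\theta$. It acts as $\delta\Phi=O(\theta)$ and is κ-symmetry, now valid with off-shell supergravity fields. The first symmetry would exist for any action treated in this way, whereas the second depends on (23).

For $\psi=0$, the five-brane term of (29) that is quadratic in $\theta$ is the Dirac action
$$\tfrac14\int\sum_m\overline{(\nabla_m+t_m(F))\theta}\;\Gamma^mV_m(1-\bar\Gamma)\theta\;\mathrm{vol}_6\wedge J,\tag{30}$$
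in which $F$ includes the field of the branes themselves. On a source-free solution, $\exp\delta_\theta$ corresponds to the normal-coordinate expansion of the superfields [22], which links (29) to the probe action of [6].

Next we check the gauge algebra, again for $\mathcal Y=\mathbb R^5$ and $\gamma=I=0$. Put $\xi^M=\frac12\bar\epsilon_2\Gamma^M\epsilon_1$ and $\Omega=\frac12\bar\epsilon_2\Gamma^{(2)}\epsilon_1$. In CJS supergravity [12,13], $[\delta_1,\delta_2]$ acts on $e$ and $\psi$ as the sum of:

- the Lie derivative along $\xi$ and a Lorentz rotation;
- a supersymmetry with parameter $\epsilon_3=-i_\xi\psi+\delta_1\epsilon_2-\delta_2\epsilon_1$;
- a trivial symmetry proportional to $\Upsilon$.

On $A$ it gives $i_\xi F-d\Omega+\delta_{\epsilon_3}A$. By weight counting these relations contain no derivative of $F$, so they hold for the field strength (9).

Subtract these transformations, letting the Lie derivative act on all fields, and subtract the gauge transformation with $\Lambda=-i_\xi A-\Omega$. The remainder is
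$$\delta\phi=-\xi\cdot\partial\phi,\qquad\delta A=i_\xi\tau,\qquad\delta a=-\xi\cdot\partial a,\qquad\delta B=-i_\xi H-\Omega-d\,i_\xi B.\tag{31}$$

On the branes, write $\epsilon_{1,2}=e^{\Theta/2}\eta_{1,2}$ with $\Pi\eta=-\eta$. Then $\bar\epsilon=\bar\eta e^{\Theta/2}$ and $\bar\eta\Pi=\bar\eta$, so $\bar\eta_2Q\eta_1=0$ for any matrix $Q$ that commutes with $\Pi$. A transverse gamma matrix commutes with $\Pi$ and anticommutes with $\Theta$. It follows that $\xi$ is tangent to the worldvolume.

Put $n_m=\frac12\bar\eta_2\Gamma_m\eta_1$. Moving $e^{\Theta/2}$ through the worldvolume gamma matrices gives
$$\begin{gathered}\xi_0=n_0,\qquad \xi_{1,2}=c_2n_{1,2},\qquad \xi_{3,4}=c_1n_{3,4},\qquad \xi_5=c_1c_2n_5+s_1s_2n_0,\\ \Omega_{12}=s_1c_2n_0-c_1s_2n_5,\qquad \Omega_{01}=-s_1n_2,\qquad \Omega_{15}=s_2n_2,\qquad \Omega_{05}=\Omega_{13}=0.\end{gathered}\tag{32}$$
The other components follow by rotating and exchanging the 12 and 34 planes. Comparison with (18) shows that $\Omega=-i_\xi\tilde H$ on the worldvolume.

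On the branes, (31) therefore has $\delta\phi=\delta A=0$ and, up to an exact form, $\delta B=-i_\xi(H-\tilde H)=\delta a\,\Delta+da\wedge i_\xi\Delta$. This is a PST transformation (16). Away from the branes, (31) is the Dirac-brane shift with $\ell=-i_\xi\tau$.

It remains to examine $\epsilon_3$. Every other part of the commutator is a symmetry, so $\delta_{\epsilon_3}$ is one too. Since $\epsilon_3$ is algebraic in the two parameters, (23) gives $\bar\chi\epsilon_3=0$ pointwise. Now $\epsilon_3$ is linear in $\psi$ and contains no derivative of it. Complete the 16 independent components of $\chi$ to a basis of linear forms in $\psi$. The vanishing of the mixed terms in $\bar\chi\epsilon_3$ then shows that $(1-\bar\Gamma)\epsilon_3$ is linear in $\chi$, which vanishes on shell. *Thus the algebra closes on the gauge symmetries of (11), up to the fermionic field equations.*

Finally, (23) supplies regular solutions. Consider a single five-brane family with $\psi=0$, satisfying the first equation in (15). Suppose that it has a Killing spinor which obeys (24) and whose vector bilinear is timelike. The part of (23) linear in $\psi$ gives $\mathsf E^{MN}\Gamma_N\epsilon=0$, where $\mathsf E=0$ is the Einstein equation with its sources.

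As in [16], each row of $\mathsf E$ is then null and orthogonal to a timelike vector, so $\mathsf E=0$. The equations for $B$, $a$ and $\phi$ follow from the Noether identities of gauge, PST and diffeomorphism invariance. This is a five-brane analogue, with arbitrary $H$, of the integrability theorem of Koerber and Tsimpis [23].

For example, take $\phi=y$, $A=B=0$ and
$$ds^2=U^{-1/3}dx_{1,5}^2+U^{2/3}dy^2,\qquad F=\tau=-*_5dU,\qquad \partial_y^2U=-\rho(y),\tag{33}$$
where $*_5$ is the flat Hodge operator on $\mathbb R^5$ and $U\to1$ at infinity. For any $U$, the spinors $U^{-1/12}\epsilon_0$ with $\Pi\epsilon_0=-\epsilon_0$ are Killing, and they obey (24). Also $d*F=F\wedge F=0$. Every smooth, compactly supported $\rho\ge0$ therefore gives a non-singular half-supersymmetric solution of (11). The five-brane of [24] is its thin limit.

In conclusion, the five-brane and the membrane can be coupled to the complete CJS theory with local supersymmetry, using only its component fields. For smooth sources the only change to the transformation laws is $F=dA+\tau$. The variation caused by the modified Bianchi identity supplies the term $\Pi$ in the κ-symmetry projector, which for a probe comes from the six-form potential.

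The construction has limits that deserve further study. A smooth profile describes a continuous stack of branes, and it requires the five-branes to have trivial normal bundle. We have not included the anomaly-cancelling terms, whose supersymmetric completion must be treated together with the quantum effective action [10]. Where different families overlap, only the common solutions of (24) remain as unbroken supersymmetries, and for a generic relative position there are none. The thin limit has been established only for five-branes without attached membranes. Solutions in that limit have the usual singular self-field, whose renormalisation we have not addressed.
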